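\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\wS}{\widehat{\Sigma}}
\newcommand{\Dl}{\Delta_{\bi}(\lambda)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Chimneys, cuts, and small toric resolutions]{Chimneys, cuts, and small toric resolutions\\ for string polytopes with small indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

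\begin{abstract}
Let $\Dl$ be the string polytope of a reduced word $\bi$ and a regular dominant integral weight $\lambda$ of $\mathrm{SL}_{n+1}(\mathbb C)$. A theorem of Cho, Kim, Lee, and Park states that, when $\bi$ has small indices, a blow-up of a Bott manifold is a small toric resolution of $X_{\Dl}$. We give a short proof. The polytope is built one coordinate at a time, each coordinate ranging over an interval. At most two inequalities are left over, and a comparison of signs shows that each of them amounts to one blow-up. The proof covers all regular weights, including some for which the original fan has to be corrected. The numerical definition of small indices also admits words for which that fan is not defined; for these we prove the existence of a small toric resolution in an appendix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

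Let $G=\mathrm{SL}_{n+1}(\mathbb C)$ and $N=n(n+1)/2$. A reduced word $\bi$ of the longest element of the Weyl group and a dominant integral weight $\lambda=\sum\lambda_j\varpi_j$ determine Littelmann's \emph{string polytope} $\Dl\subset\R^N$~\cite{Li}. For regular $\lambda$, Caldero~\cite{Cal} degenerated the flag variety of $G$ to the toric variety $X_{\Dl}$. This variety is usually singular, and one looks for a \emph{small toric resolution}, that is, a smooth refinement of its fan with no new rays. Such a resolution is the hypothesis under which Nishinou--Nohara--Ueda~\cite{NNU} compute disk potentials. For the Gelfand--Cetlin polytope, Batyrev, Ciocan-Fontanine, Kim, and van Straten~\cite{BCKV} found one which is a Bott manifold. Cho, Kim, Lee, and Park~\cite{CKLP} extended this to words with small indices. The purpose of this paper is to give a short proof of their theorem.

We state the hypothesis in terms of the wiring diagram of $\bi$, whose wires are $\ell_1,\dots,\ell_{n+1}$. We assume $n\ge2$, since for $n=1$ the polytope is a segment. Let $\delta\in\{\A,\D\}^n$. Take the wire $\ell_1$ if $\delta_n=\A$ and the wire $\ell_{n+1}$ if $\delta_n=\D$, and let $I_n$ be the number of nodes below it. Delete this wire, renumber the others, and continue with $\delta_{n-1}$. The resulting vector $(I_1,\dots,I_n)$ is the \emph{$\delta$-index} of $\bi$~\cite[Section~3]{CKLP0}. The word has \emph{small indices} if some $\delta$-index equals $(0,\dots,0,k)$, where $k\le2$ if $\delta_{n-1}=\delta_n$, and $k\le n-1$ otherwise.

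Let $u$ and $v$ be the first and the second wire deleted. In~\cite[Proposition~7.1]{CKLP}, the words with small indices are identified, up to commutations, with certain words $\bi_\delta(0,\dots,0,k)$, and the resolution is defined for these only. They are in \emph{normal form}, by which we mean that the $k$ nodes below $u$ all lie on $v$.

\begin{theorem}[{Theorem~\ref{thm_main}; cf.~\cite[Theorems~1.2 and~6.8]{CKLP}}]\label{thm_intro}
Let $\bi$ be a word with small indices in normal form, and let $\lambda$ be any regular dominant integral weight. Then $X_{\Dl}$ has a projective small toric resolution which is obtained from a Bott manifold by at most two blow-ups along smooth invariant subvarieties of codimension three.
\end{theorem}

The only earlier proof we know is that of~\cite{CKLP}. It lists the primitive collections of the blown-up fan, finds the relation of each one, and tests a support function on these relations, in four separate cases. We use no primitive collections. Instead, we make the blow-ups early, when only $n$ independent coordinates and at most three others are present. There, each blow-up is justified by the signs of three numbers. Every remaining coordinate then ranges over an interval containing $0$, and nothing further has to be checked.

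The regions $R_i$, the list of inequalities in Proposition~\ref{prop_list} and, with one exception, the fan itself come from~\cite{CKLP}; we prove what we need about them from scratch. Our two operations on polytopes are classical. One is the truncation of a face. The other is the chimney construction behind Nakajima polytopes~\cite{DHZ}, \cite[Section~2.2]{HPPS}, whose relation to smooth combinatorial cubes is studied in~\cite{CLL}. Harada--Yang~\cite{HY} also compare string polytopes with Bott manifolds, but their resolutions are not small in general.

Two points in~\cite{CKLP} need correction. First, the proof there reduces to $\lambda=2\sum\varpi_j$, on the ground that the normal fan does not depend on the regular weight $\lambda$. It can depend on $\lambda$, as Alexeev--Brion~\cite[Example~5.6]{AB} observed. When $\delta_{n-1}=\delta_n=\D$, $k=2$ and $\lambda_1>\lambda_3$, and in the mirror image of this case, the fan of~\cite{CKLP} is not a resolution (Example~\ref{ex_fail}). We use a different fan in this case, and the fan of~\cite{CKLP} in all others.

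Second, a word with small indices need not be in normal form. The word $(2,1,3,2,1,4,3,4,2,1)$ has $(\D,\D,\D,\A)$-index $(0,0,0,3)$, although~\cite[Table~1]{CKLP} lists it as not having small indices. Its polytope has $2N+3$ facets, too many for a Bott manifold blown up twice. For such words no fan is defined in~\cite{CKLP}, and we claim no description by blow-ups. The existence statement, however, holds for them too.

\begin{theorem}[Appendix~\ref{app}]\label{thm_intro2}
For every word $\bi$ with small indices, in normal form or not, and every regular dominant integral weight $\lambda$, the variety $X_{\Dl}$ has a projective small toric resolution.
\end{theorem}

Section~\ref{sec_toric} sets up the two operations. Section~\ref{sec_wiring} recalls the inequalities of a string polytope, and Section~\ref{sec_list} lists them for our words. The fan and the main theorem are in Section~\ref{sec_main}, and the proof is in Section~\ref{sec_proof}. Appendix~\ref{app} is needed only for Theorem~\ref{thm_intro2}.

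\section{Bott manifolds, chimneys, and cuts}\label{sec_toric}

In this section, we describe two ways of enlarging a system of inequalities together with a smooth fan. Our reference for toric varieties is~\cite{CLS}.

Let $\F$ be a finite set of affine functions on $\R^d$ with integer coefficients and distinct linear parts, and put $P(\F)=\{p\mid F(p)\ge0\text{ for all }F\in\F\}$. Let $\Sigma$ be a smooth complete fan whose ray generators are exactly these linear parts. We regard its cones as subsets of $\F$. The members of a maximal cone $\sigma$ have a unique common zero $p_\sigma\in\Z^d$, the \emph{corner} of $\sigma$. We say that $\Sigma$ \emph{fits} $\F$ if every corner lies in $P(\F)$. This is the usual criterion for basepoint freeness~\cite[Proposition~6.1.1]{CLS}.

\begin{lemma}\label{lem_fit}
If $\Sigma$ fits $\F$, then $P(\F)$ is a lattice polytope and $\Sigma$ refines its normal fan.
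\end{lemma}
\begin{proof}
Every linear form in the cone $\sigma$ attains its minimum on $P(\F)$ at $p_\sigma$. Thus $\sigma$ lies in the normal cone at $p_\sigma$. As $\Sigma$ is complete, $P(\F)$ is the convex hull of the corners.
\end{proof}

\begin{lemma}[Chimney]\label{lem_chimney}
Suppose that $\Sigma$ fits $\F$. Let $L$ and $U$ be integral affine functions with $L\le U$ on $P(\F)$, and let $z$ be a new coordinate. Then the fan with maximal cones $\sigma\cup\{z-L\}$ and $\sigma\cup\{U-z\}$, for $\sigma$ maximal in $\Sigma$, fits $\F\cup\{z-L,\,U-z\}$.
\end{lemma}
\begin{proof}
The old fan fills a hyperplane, and the new generators lie at heights $1$ and $-1$ over it. So the new fan is smooth and complete. Its corners $(p_\sigma,L(p_\sigma))$ and $(p_\sigma,U(p_\sigma))$ satisfy all the inequalities.
\end{proof}

We call $L$ the \emph{floor} and $U$ the \emph{ceiling} of $z$. Next, let $\Sigma^*(\tau)$ denote the star subdivision of $\Sigma$ at a cone $\tau$ with $|\tau|\ge2$. It is the fan of the blow-up of $X_\Sigma$ along the orbit closure of $\tau$, which is smooth of codimension $|\tau|$ \cite[Section~3.3]{CLS}.

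\begin{lemma}[Cut]\label{lem_cut}
Suppose that $\Sigma$ fits $\F$, and let $h=\sum_{F\in\tau}F-m$ for an integer $m\ge0$. If $h(p_\sigma)<0$ only for maximal cones $\sigma\supset\tau$, then $\Sigma^*(\tau)$ fits $\F\cup\{h\}$.
\end{lemma}
\begin{proof}
The maximal cones not containing $\tau$ are unchanged, and $h\ge0$ at their corners. Any other maximal cone of $\Sigma^*(\tau)$ is $(\sigma\setminus\{F\})\cup\{h\}$ with $F\in\tau\subset\sigma$. Let $\sigma'$ be the second maximal cone of $\Sigma$ containing $\sigma\setminus\{F\}$. Since $F\notin\sigma'$, we have $h(p_\sigma)=-m\le0\le h(p_{\sigma'})$. So $h$ vanishes at some point of the segment $[p_\sigma,p_{\sigma'}]\subset P(\F)$. The members of $\sigma\setminus\{F\}$ vanish on the whole segment, so this point is the new corner.
\end{proof}

The fan in Lemma~\ref{lem_chimney} is defined whether or not $L\le U$. Iterating its construction from $\R^0$ gives pairs of generators of the form $\pm e_j+(\text{an integer combination of }e_1,\dots,e_{j-1})$, and a maximal cone takes one generator from each pair. This is the fan of a \emph{Bott manifold}, a projective tower of $\mathbb CP^1$-bundles~\cite[Section~7.8]{BP}. The construction joins a fan with two rays, so it commutes with star subdivision at a cone of that fan.

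\section{Wiring diagrams and string polytopes}\label{sec_wiring}

In this section, $\bi=(i_1,\dots,i_N)$ is any reduced word of the longest element. Its wiring diagram has wires $\ell_1,\dots,\ell_{n+1}$, numbered from right to left along the bottom line. Any two of them cross once. The $j$th crossing, or \emph{node}, from the top lies in column $i_j$, where columns are numbered from the left.

Each node is the \emph{top} of one region of the diagram. These $N$ regions are the \emph{chambers}. A chamber belongs to the column of its top, and it is \emph{lower} than another chamber if its top is lower. The lowest chamber of column $j$ touches the bottom line; we call it the \emph{bottom chamber} $b_j$.

For $1\le i\le n$, orient $\ell_1,\dots,\ell_i$ upward and the other wires downward. A \emph{rigorous path of type $i$} is a directed path from the lower end of $\ell_i$ to the lower end of $\ell_{i+1}$ which repeats no node and obeys the following rule.
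\begin{itemize}
\item[(R)] If the path runs straight along $\ell_a$ through the crossing with an equally oriented wire $\ell_{a'}$, then $a$ is closer to $i+\frac12$ than $a'$ is.
\end{itemize}
Together with the bottom line, such a path encloses a set of chambers. The next description is due to Gleizer--Postnikov~\cite{GP} and Littelmann~\cite{Li}; for these coordinates see~\cite[Section~4.1]{CKLP0}. We use the same letter for a chamber and its coordinate.

\begin{theorem}\label{thm_GP}
After a unimodular change to coordinates indexed by the chambers, $\Dl$ is defined by the \emph{string inequalities}
\[
\sum_{C\text{ enclosed by }\gamma}C\ge0\qquad(\gamma\text{ a rigorous path})
\]
and the \emph{$\lambda$-inequalities}
\[
C\le U_C:=\lambda_j-\sum_{C'\text{ in column }j,\ C'\text{ lower than }C}C'\qquad(C\text{ a chamber in column }j).
\]
\end{theorem}

Note that $U_C\ge0$ is the $\lambda$-inequality of the chamber directly beneath $C$ in its column, unless $C=b_j$ and $U_C=\lambda_j$. Note also that the description is invariant under reflecting the diagram, which exchanges $\A$ with $\D$ and $\lambda_j$ with $\lambda_{n+1-j}$.

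Let the \emph{triangle} $R_i$ be the closed region to the left of $\ell_i$ and to the right of $\ell_{i+1}$. Its apex is $\ell_i\cap\ell_{i+1}$, and it contains exactly one bottom chamber. We call $R_i$ a \emph{ladder} if it has no interior node. The other wires then cross it in disjoint \emph{rungs}.

\begin{lemma}\label{lem_triangle}
\begin{enumerate}
\item A directed path from the lower end of $\ell_i$ to that of $\ell_{i+1}$ stays in $R_i$. It can violate \textup{(R)} only at an interior node of $R_i$.
\item If $R_i$ is a ladder with successive chambers $C_1,\dots,C_m$, starting at the bottom, then the string inequalities of type $i$ are $C_1+\dots+C_j\ge0$ for $1\le j\le m$. Moreover, $C_j$ is lower than $C_{j+1}$.
\item The chamber with top $\ell_a\cap\ell_{a'}$, where $a<a'$, lies in some $R_i$ with $a\le i<a'$.
\end{enumerate}
\end{lemma}
\begin{proof}
With the orientation of type $i$, each of $\ell_i$ and $\ell_{i+1}$ is crossed by every other wire from right to left. So the path cannot get to the right of $\ell_i$, and it could not come back from the left of $\ell_{i+1}$. At a node on the boundary of $R_i$, it can therefore run straight only along $\ell_i$ or $\ell_{i+1}$, which (R) allows. This proves (1).

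In a ladder, the path crosses along one rung or turns at the apex. The top of $C_j$ is an end of the rung which it shares with $C_{j+1}$. This proves (2). The chamber in (3) is to the left of $\ell_a$ and to the right of $\ell_{a'}$, so it is to the left of $\ell_i$ and to the right of $\ell_{i+1}$ for some $a\le i<a'$.
\end{proof}

\begin{lemma}\label{lem_zero}
If some $\delta$-index of a diagram is zero, then its triangles are ladders with disjoint interiors.
\end{lemma}
\begin{proof}
We use induction on the number of wires. The first wire deleted crosses each other wire below all other nodes of that wire. Putting it back adds a lowest rung to each old triangle. It also creates one new triangle, which is a single bottom chamber outside the old ones.
\end{proof}

The following fact is~\cite[Proposition~4.6]{CKLP0}. We include a proof for completeness.

\begin{lemma}\label{lem_facet}
For regular $\lambda$, the polytope $\Dl$ has dimension $N$, and each inequality in Theorem~\ref{thm_GP} defines a facet.
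\end{lemma}
\begin{proof}
Consider the point where $b_j=\lambda_j$ for all $j$ and the other coordinates vanish. There the string inequalities are strict, while the $N$ linearly independent $\lambda$-inequalities are equalities. This gives the dimension, and shows that the $\lambda$-inequalities define facets. At the origin, only the string inequalities are equalities. Their coefficient vectors are vertices of the unit cube whose bottom coordinates sum to $1$, so none is a nonnegative combination of the others.
\end{proof}

\section{Inequalities of string polytopes with small indices}\label{sec_list}

From here to the end of Section~\ref{sec_proof}, the word $\bi$ has small indices and is in normal form. After a reflection we have $u=\ell_{n+1}$, so that $v=\ell_1$, or $v=\ell_n$ and $k\le2$.

Call the other $n-1$ wires \emph{posts}. No crossing of two posts lies below $u$ or below $v$. Hence the lower part of the diagram consists of parallel posts, all crossed by $u$ and by $v$; see Figure~\ref{fig}. The posts bound $n-2$ \emph{inner gaps} and two \emph{outer gaps}, and $u$ meets $v$ in one of these gaps. We name up to three chambers.

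\begin{itemize}
\item Suppose that $u\cap v$ lies in an inner gap. Let $b$ be the bottom chamber of this gap, and let $x$ and $y$ be its two chambers between $u$ and $v$, with $x$ on the right if $v=\ell_1$ and on the left if $v=\ell_n$. Directly beneath $x$ in its column is a bottom chamber $b_c$, so $U_x=\lambda_c-b_c$. Directly beneath $y$ is $b_{c-2}$ if $v=\ell_1$, and $x$ if $v=\ell_n$.
\item If $v=\ell_n$, then the triangle $R_n$ between $u$ and $v$ is a ladder whose rungs are the $k$ leftmost posts. If moreover $k=2$, let $r$ be its second chamber. Then $U_r=\lambda_2-b_2$. If $x$ and $y$ are present as well, then $c=3$ and $b=b_4$.
\end{itemize}

The bottom chambers and those of $r,x,y$ which are present are \emph{special}, and the other chambers are \emph{ordinary}. Statements about absent chambers are to be omitted throughout. When $x$ is present, put
\[
s=\begin{cases} b&\text{if }v=\ell_1,\\ b_1&\text{if }v=\ell_n\text{ and }k=1,\\ b_1+r&\text{if }v=\ell_n\text{ and }k=2.\end{cases}
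\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\draw[gray] (-0.3,0)--(8.3,0);
\foreach \q in {1,2.4,5.6,7} \draw (\q,0)--(\q,4);
\draw[very thick] (0,0) node[below]{$u$} --(0,0.5)--(8,3.7);
\draw[very thick] (8,0) node[below]{$v$} --(8,0.5)--(0,3.7);
\node at (4,0.45) {$b$};
\node at (1.7,0.45) {$b_{c-2}$};
\node at (6.3,0.45) {$b_c$};
\node at (2.85,2.1) {$y$};
\node at (5.15,2.1) {$x$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=0.75]
\draw[gray] (-0.3,0)--(8.3,0);
\foreach \q in {2,3,7.2} \draw (\q,0)--(\q,4);
\draw[very thick] (0,0) node[below]{$u$} --(0,2.2)--(8,2.6);
\draw[very thick] (1,0) node[below]{$v$} --(1,0.45)--(8,3.9);
\node at (0.5,0.32) {$b_1$};
\node at (1.55,0.32) {$b_2$};
\node at (2.5,0.32) {$b_3$};
\node at (5.1,0.32) {$b=b_4$};
\node at (2.5,1.8) {$r$};
\node at (3.45,2.03) {$x$};
\node at (6.8,2.88) {$y$};
\end{tikzpicture}
\caption{The lower part of the diagram for $v=\ell_1$ (left) and for $v=\ell_n$, $k=2$ (right).}\label{fig}
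\end{figure}

\begin{proposition}\label{prop_list}
The string inequalities of $\bi$ are the following:
\begin{enumerate}
\item $b_j\ge0$ for $1\le j\le n$;
\item $b_1+r\ge0$ and $b_3+r\ge0$;
\item $s+x\ge0$, $\ b+x+y\ge0$, and $b+y\ge0$;
\item one inequality $f_C+C\ge0$ for each ordinary chamber $C$, where $f_C\ge0$ is either listed in \textup{(1)--(3)} or is the inequality of a lower ordinary chamber.
\end{enumerate}
\end{proposition}
\begin{proof}
The posts form a diagram of index zero. By Lemma~\ref{lem_zero}, its triangles are ladders with disjoint interiors, one over each inner gap. The wires $u$ and $v$ cross each of them below all its rungs, so it remains a ladder unless it contains $u\cap v$. The two other triangles are $R_1,R_n$ if $v=\ell_1$, and $R_{n-1},R_n$ if $v=\ell_n$. Those with a post as a side lie in separate outer gaps and are ladders. So, by Lemma~\ref{lem_triangle}(3), every chamber lies in exactly one triangle, except that for $v=\ell_n$ the chambers $r$ and $x$ lie both in $R_n$ and in the triangle over their gap.

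Apply Lemma~\ref{lem_triangle}(2) to the ladders. Their bottom chambers give (1), and their ordinary chambers give (4). The two ladders containing $r$ begin with $b_1,r$ and with $b_3,r$, which gives (2). If $v=\ell_n$, the chamber $x$ of $R_n$ gives $s+x\ge0$.

There remains the triangle, if any, with the single interior node $u\cap v$. The four directed paths through this node enclose $b$, $b+x$, $b+y$, and $b+x+y$. If $v=\ell_1$, then $u$ and $v$ are oppositely oriented, and all four are rigorous. If $v=\ell_n$, then (R) excludes just the path running straight along $u$, which encloses $b+x$. Above $x$ and $y$ the triangle continues as a ladder, whose chambers give (4).
\end{proof}

\section{The fan and the main theorem}\label{sec_main}

In this section, we define the resolution and state the main theorem. Let $\lambda$ be dominant integral. We say that we are in the \emph{exceptional case} if $r$ is present and $\lambda_1>\lambda_3$.

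Order the coordinates as $b_1,\dots,b_n,r,x,y$, followed by the ordinary chambers from lowest to highest. Give every coordinate $C$ the ceiling $U_C$ and the following floor:
\[
\begin{array}{c|ccccc}
\text{coordinate}& b_j& r& x& y& C\text{ ordinary}\\ \hline
\text{floor}& 0& -b_1& -s& -b-x& -f_C
\end{array}
\]
In the exceptional case, move $b_1$ to just after $r$, give $r$ the floor $-b_3$, and give $b_1$ the floor $-r$. In either case, each floor and ceiling involves only earlier coordinates. So they define the fan $\Sigma$ of a Bott manifold.

By Proposition~\ref{prop_list}, the floors and ceilings account for all the inequalities of $\Dl$ except $h\ge0$, if $x$ and $y$ are present, and $h'\ge0$, if $r$ is present. Here
\begin{alignat}{2}
h&=b+y=(b+x+y)+(U_x-x)+(b_c)-\lambda_c,&&\label{eq_h}\\
h'&=b_3+r=(b_1+r)+(\lambda_1-b_1)+(b_3)-\lambda_1&\qquad&\text{if }\lambda_1\le\lambda_3,\label{eq_h1}\\
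h'&=b_1=(b_1+r)+(U_r-r)+(b_2)-\lambda_2&&\text{if }\lambda_1>\lambda_3.\label{eq_h2}
\end{alignat}
In each line, the three functions in parentheses come from floors or ceilings of three different coordinates, so they form a cone of $\Sigma$. Call this cone $\tau$ for $h$, and $\tau'$ for $h'$.

\begin{definition}
Let $\wS$ be the fan obtained from $\Sigma$ by star subdivision at $\tau$ and then at $\tau'$, omitting whichever is absent.
\end{definition}

Outside the exceptional case, $\wS$ is the fan $\wS_{\bi}$ of~\cite[Definition~6.6]{CKLP}. By construction, $X_{\wS}$ is a Bott manifold blown up at most twice in codimension three, so it is smooth and projective.

\begin{theorem}\label{thm_main}
For every dominant integral weight $\lambda$, the fan $\wS$ fits the inequalities of $\Dl$. If $\lambda$ is regular, then $X_{\wS}\to X_{\Dl}$ is a small toric resolution.
\end{theorem}

With Lemma~\ref{lem_fit}, this also gives the integrality statement of~\cite[Theorem~1.3]{CKLP}.

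\begin{corollary}
The polytope $\Dl$ is integral for every dominant integral weight $\lambda$.
\end{corollary}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

Chimneys commute with star subdivisions. We may therefore build $\wS$ by adding the special coordinates, then making the cuts, and then adding the ordinary coordinates. We check that Lemma~\ref{lem_chimney} or Lemma~\ref{lem_cut} applies at each step.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
\textbf{Step 1: the special coordinates.}
When a coordinate is added, the earlier inequalities say that its ceiling is $\ge0$. They also say that its floor is $\le0$, except for $y$ and, in the exceptional case, for $b_1$. For the latter we have $-r\le b_3\le\lambda_3<\lambda_1$. For $y$, the ceiling minus the floor is
\[
U_y+b+x=\begin{cases}U_y+(s+x)&\text{if }v=\ell_1,\\ U_x+b&\text{if }v=\ell_n,\end{cases}
\]
which is nonnegative. So Lemma~\ref{lem_chimney} applies each time.

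\smallskip\noindent\textbf{Step 2: the cut by $h$.}
Suppose that $b+y<0$ at the corner of a maximal cone $\sigma$. Since $b\ge0$, $b+x+y\ge0$ and $x\le\lambda_c-b_c$ there, we get
\[
y<0,\qquad x>0,\qquad b_c<\lambda_c.
\]
Thus $y$ is not at its ceiling, $x$ is not at its floor, and $b_c$ is not at its ceiling. So $\sigma$ contains the other function of each of these coordinates; that is, $\sigma\supset\tau$. Lemma~\ref{lem_cut} applies.

\smallskip\noindent\textbf{Step 3: the cut by $h'$.}
When $r$ is present, Step~2 involves at most the coordinates $x,y,b_3$. So a maximal cone $\sigma$ still contains one of the two functions of each of $b_1,b_2,r$. Moreover, if $\sigma$ does not contain the function $b_3$, then $b_3=\lambda_3$ at its corner. Indeed, either $\sigma$ contains $\lambda_3-b_3$, or it contains $h$ and the other two members of $\tau$, and then we use~\eqref{eq_h}.

Suppose that $h'<0$ at the corner of $\sigma$.
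\begin{itemize}
\item If $\lambda_1\le\lambda_3$, then $0\le b_3<-r\le b_1\le\lambda_1\le\lambda_3$. So $r\ne U_r$, $b_1\ne0$, and $b_3\ne\lambda_3$.
\item If $\lambda_1>\lambda_3$, then $0<-b_1\le r\le\lambda_2-b_2$. So $b_1\ne\lambda_1$, $r\ne-b_3$, and $b_2\ne\lambda_2$.
\end{itemize}
In both cases $\sigma\supset\tau'$, and Lemma~\ref{lem_cut} applies.

\smallskip\noindent\textbf{Step 4: the ordinary coordinates.}
When $C$ is added, $f_C\ge0$ and $U_C\ge0$ are already among the inequalities, by Proposition~\ref{prop_list}(4) and the remark after Theorem~\ref{thm_GP}. So $-f_C\le0\le U_C$, and Lemma~\ref{lem_chimney} applies.

\smallskip
Hence $\wS$ fits the inequalities of $\Dl$, and it refines the normal fan by Lemma~\ref{lem_fit}. For regular $\lambda$, the two fans have the same rays by Lemma~\ref{lem_facet}.
\end{proof}

We close by showing that the exceptional case does require a different fan.

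\begin{example}\label{ex_fail}
Let $r$ be present and let $\lambda$ be regular with $\lambda_1>\lambda_3$; for instance, $\bi=(1,3,2,1,3,2)$ and $\lambda=2\varpi_1+\varpi_2+\varpi_3$. The fan $\wS_{\bi}$ of~\cite{CKLP} is the one we use for $\lambda_1\le\lambda_3$. It contains the cone $\{b_1+r,\ \lambda_1-b_1,\ \lambda_3-b_3\}$, since this cone of the Bott fan contains neither of the subdivided cones. Wherever these three functions vanish, $b_3+r=\lambda_3-\lambda_1<0$. So the corresponding three facets of $\Dl$ have no common point, and $\wS_{\bi}$ does not refine the normal fan.
\end{example}

\appendix
\section{Words with small indices which are not in normal form}\label{app}

We say that a word is \emph{non-overlapping} if no chamber lies in two triangles. Theorem~\ref{thm_intro2} follows from Theorem~\ref{thm_intro}, Lemma~\ref{lem_rest}, and Theorem~\ref{thm_nonoverlap}.

\begin{lemma}\label{lem_rest}
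A word with small indices which is not in normal form is non-overlapping.
\end{lemma}
\begin{proof}
We may take $u=\ell_{n+1}$. Let $W$ be the diagram without $u$. It has index zero, and in $W$ every other wire meets $v$ first. Some node $\ell_a\cap\ell_{a'}$ not on $v$ is below $u$, hence so are $v\cap\ell_a$ and $v\cap\ell_{a'}$. Thus $k\ge3$, which forces $v=\ell_1$ and $k\le n-1$. It follows that the $n-1$ nodes of $W$ on $\ell_1$ are not all below $u$, so the highest of them, $\ell_1\cap\ell_n$, is not. This is the lowest node of $W$ on $\ell_n$. Therefore $\ell_n$ meets $u$ first, and $R_n$ is the single bottom chamber $b_1$. The other triangles are those of $W$, and they do not overlap by Lemma~\ref{lem_zero}.
\end{proof}

\begin{lemma}\label{lem_ideal}
For a non-overlapping word, the chambers of $R_i$ carry a partial order $\prec$ whose nonempty order ideals are the sets enclosed by the rigorous paths of type $i$. If $C\prec C'$, then $C$ is lower than $C'$.
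\end{lemma}
\begin{proof}
The chamber under an interior node of $R_i$ lies in no other triangle. By Lemma~\ref{lem_triangle}(3), the node is therefore a crossing of an upward and a downward wire. So (R) imposes no condition. Both wires move to the left at such a node, and directed paths neither return to $\ell_i$ nor leave $\ell_{i+1}$ within $R_i$. Hence $R_i$ contains no directed cycle.

For a directed edge $e$ inside $R_i$, let $C_e$ and $C'_e$ be the chambers on the left and on the right of a traveller along $e$. The upper end of $e$ is a crossing of an upward and a downward wire, even if it lies on a side of $R_i$. So it is the top of $C_e$, and $C_e$ is lower than $C'_e$. Let $\prec$ be generated by the relations $C_e\prec C'_e$. A nonempty set of chambers is an ideal exactly when its counterclockwise boundary follows the orientation of the wires. As there are no directed cycles, this means that its boundary is one directed path, closed up by the base of $R_i$.
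\end{proof}

In the next proof, a concave perturbation selects chains of order ideals, as in Stanley's triangulation of an order polytope~\cite{St}. For small resolutions of the toric varieties of order polytopes themselves, see Rietsch--Williams~\cite{RW}.

\begin{theorem}\label{thm_nonoverlap}
If $\bi$ is non-overlapping and $\lambda$ is regular dominant integral, then $X_{\Dl}$ has a projective small toric resolution.
\end{theorem}
\begin{proof}
Let $\varepsilon>0$. Add $\varepsilon\sqrt m$ to each defining function of $\Dl$, where $m$ is the number of coordinates it involves. This turns $U_C-C$ into a function $G_C$, and the function of an ideal $S$ into $F_S=\sum_{C\in S}C+\varepsilon\sqrt{|S|}$. Put $F_\emptyset=0$. At any point of the enlarged polytope $\Delta_\varepsilon$, the following hold.
\begin{enumerate}
\item If $G_C=0$, then $C>0$. This is clear for a bottom chamber. Otherwise $G_C+C>G_{C'}\ge0$, where $C'$ is directly beneath $C$.
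\item If $F_S=0$ and $C$ is maximal in $S$, then $C<0$, because $F_S-C>F_{S\setminus\{C\}}\ge0$.
\item In each triangle, the nonempty ideals with $F_S=0$ form a chain $S_1\subsetneq S_2\subsetneq\cdots$. Indeed, if $S$ and $T$ are incomparable, then $F_S+F_T>F_{S\cap T}+F_{S\cup T}\ge0$ by strict concavity.
\end{enumerate}
Among the functions vanishing at the point, replace each $F_{S_j}$ by $F_{S_j}-F_{S_{j-1}}$, where $S_0=\emptyset$. These differences involve disjoint sets of chambers. The highest chamber of $S_j\setminus S_{j-1}$ is maximal in $S_j$, so its coordinate is negative. The highest chamber in a vanishing $G_C$ is $C$, and its coordinate is positive. Thus all these functions have distinct highest chambers, each with coefficient $\pm1$, and their linear parts form part of a lattice basis. So the normal fan of $\Delta_\varepsilon$ is smooth.

Only finitely many fans can occur, so one of them occurs for a sequence $\varepsilon\to0$. Along this sequence the vertices of $\Delta_\varepsilon$ converge to the corners of the unperturbed functions, which therefore lie in $\Dl$. As in Lemma~\ref{lem_fit}, this polytopal fan refines the normal fan of $\Dl$. By Lemma~\ref{lem_facet}, it has no new rays.
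\end{proof}

\end{document}
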